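\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{teorema}{Theorem}[section]
\newtheorem*{theorem*}{Structure Theorem}
\newtheorem{lemma}[teorema]{Lemma}
\newtheorem{propos}[teorema]{Proposition}
\newtheorem{corol}[teorema]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Pl}{\mathcal{P}}
\def\Re{{\sf Re}\,}

\title[Weakly complete domains without minimal kernels]{Weakly complete domains in complex surfaces: a proof without minimal kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32E05, 32E40, 32U10}

\begin{document}
\begin{abstract}
Let $X$ be a complex surface with a real-analytic plurisubharmonic exhaustion function and let $D\subseteq X$ be a domain with a continuous one. Mongodi and Slodkowski showed that $D$ is either a modification of a Stein space or a surface of the same type as $X$. We give a simpler proof, which uses neither minimal kernels nor local maximum sets. An explicit bump function carries strict plurisubharmonicity along the leaves of the foliation defined by a pluriharmonic function, and a gradient flow moves any leaf trapped in $D$ to a regular level.
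\end{abstract}

\maketitle

\section{Introduction}

Mongodi, Slodkowski and Tomassini \cite{mst,mst2} classified the complex surfaces which carry a real-analytic plurisubharmonic exhaustion function, using the minimal kernel introduced in \cite{ST}. Such a surface is a modification of a Stein space, or is proper over a curve, or is \emph{of Grauert type}. The last condition means that the components of the regular levels of the exhaustion are Levi-flat hypersurfaces in which every leaf is dense. As is implicit in this classification, surfaces are taken to be connected and noncompact.

The classification was extended to subdomains with a smooth exhaustion by Mongodi \cite{M}, and to subdomains with a continuous exhaustion by Mongodi and Slodkowski \cite{MS}. This note gives a simpler proof of the latter result.

\begin{teorema}[\cite{MS}]\label{teo_main}
Suppose that the complex surface $X$ has a real-analytic plurisubharmonic exhaustion function and that the domain $D\subseteq X$ has a continuous plurisubharmonic exhaustion function. Then we are in one of these situations:
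\begin{enumerate}
\item $D$ is a modification of a two-dimensional Stein space;
\item each of $X$ and $D$ is proper over an open Riemann surface;
\item each of $X$ and $D$ is of Grauert type.
\end{enumerate}
\end{teorema}

The argument of \cite{MS} takes a continuous minimal function on $D$ and slices the minimal kernel into local maximum sets. It then determines the local maximum sets inside the regular fibres, and treats the singular fibres by a further application of the Levi problem and a pluripolarity argument.

We start from the same description of the ambient surface $X$ and from the classical solution of the Levi problem, but replace all these steps by one elementary alternative (Proposition \ref{prp_alt}). Either all but countably many levels of the exhaustion of $D$ have a strictly plurisubharmonic function nearby, or $D$ contains the closure of a leaf lying in a regular level of a pluriharmonic function. The alternative applies to the three types of surface alike, and its proof consists of one bump function and one flow.

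Several ideas come from earlier work. Lemma \ref{lmm_levi} follows the Runge argument of \cite[Lemma 2.1]{MS}, and Lemma \ref{lmm_fibre} is the connectedness argument of \cite[Theorem 2.3]{M}; both are proved here. Lemma \ref{lmm_bump} is a foliated instance of a general criterion for the existence of strictly plurisubharmonic functions near a compact set, due to Shcherbina \cite{Shc} (see also \cite{Sl}, and \cite{Sib,BM} for versions with currents). In our direct proof of it, the complement of the set $G$ is an analogue of the minimal kernel, but no theory of kernels is needed. Passing positivity from one disc to the next is an idea used by Demailly \cite{Dem}, and transverse flows are a classical tool for closed $1$-forms. For surfaces with a nonconstant holomorphic function, the closest results are those of Ohsawa \cite{Ohs} and Tomassini--V\^aj\^aitu \cite{TV}.

\medskip

Section 2 contains the two standard lemmas, Section 3 proves the alternative, and Section 4 deduces Theorem \ref{teo_main} and a consequence of it.

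\section{Preliminary results}

We write $Lu$ for the Levi form of a $\Ci^2$ function $u$, and $x_+=\max\{x,0\}$. A continuous function is \emph{strongly} plurisubharmonic if it is locally the sum of a plurisubharmonic function and a $\Ci^2$ function with positive definite Levi form.

We use the following classical facts. The first two are due to Narasimhan \cite{Nar1,Nar2}, and the third is \cite[Theorem 5.3.1]{FN}.
\begin{itemize}
\item[(A)] If a complex manifold has a continuous plurisubharmonic exhaustion which is strongly plurisubharmonic off a compact set, then it is holomorphically convex, and its Remmert reduction is a modification of a Stein space at finitely many points.
\item[(B)] If $\psi$ is a continuous plurisubharmonic function on a Stein space $Y$, then every set $\{\psi<a\}$ is Stein and Runge in $Y$.
\item[(C)] A continuous real function on a complex space is plurisubharmonic if it is subharmonic along every holomorphic disc.
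\end{itemize}

\begin{lemma}\label{lmm_levi}
Let $\phi$ be a continuous plurisubharmonic exhaustion of a complex surface $M$. Suppose that, for a sequence $c_n\nearrow+\infty$, there are functions $u_n\in\Ci^2(M)$ with $Lu_n>0$ on $\{\phi=c_n\}$. Then $M$ is a modification of a two-dimensional Stein space.
\end{lemma}
\begin{proof}
Let $M_n=\{\phi<c_n\}$. The function $u_n+(c_n-\phi)^{-1}$ exhausts $M_n$ and is strongly plurisubharmonic off a compact set. Its maximum with a large constant satisfies the hypothesis of (A). Let $r_n:M_n\to Y_n$ be the Remmert reduction.

By the maximum principle, $\phi=\psi_n\circ r_n$ with $\psi_n$ continuous. A nonconstant holomorphic disc in $Y_n$ lifts to $M_n$ off a discrete set, and a discrete set is removable for continuous subharmonic functions. Hence $\psi_n$ is plurisubharmonic by (C).

Apply (B) to $\{\psi_m<c_n\}\subseteq Y_m$, for $m>n$. It shows that $\Ol(M_m)$ is dense in $\Ol(M_n)$ and that a compact set $Q\subset M_n$ has the same holomorphic hull $\widehat Q$ in $M_n$ and in $M_m$. By successive approximation, $\Ol(M)$ is dense in every $\Ol(M_m)$. So the hull of $Q$ in $M$ meets each $M_m$, $m>n$, exactly in the compact set $\widehat Q$, and $M$ is holomorphically convex.

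Each fibre of the Remmert reduction of $M$ lies in a level of $\phi$, and $M_n$ contains only finitely many irreducible compact curves. The reduction is therefore a modification along a discrete set.
\end{proof}

The second lemma is purely topological.

\begin{lemma}\label{lmm_fibre}
Let $q:X\to T$ be a continuous, proper, open map from a surface onto a Riemann surface or an interval, and let $T_0\subseteq T$ be dense. Let $D\subseteq X$ be a domain with a continuous exhaustion $\phi$ which is constant on $q^{-1}(t)$ whenever $t\in T_0$ and $q^{-1}(t)\subset D$. If $D$ contains a fibre of $q$, then $D=q^{-1}(q(D))$.
\end{lemma}
\begin{proof}
The set $U=\{t:q^{-1}(t)\subset D\}$ is nonempty, and it is open because $q$ is proper. As $q(D)$ is connected, it suffices to show that $U$ is closed in $q(D)$.

Let $x\in D$ with $t=q(x)\in\overline U$, and take $t_n\in U\cap T_0$ tending to $t$. Since $q$ is open, any neighbourhood of any point of $q^{-1}(t)$ meets $q^{-1}(t_n)$ for all large $n$. Applied to $x$, this shows that $q^{-1}(t_n)$ lies in the compact set $\{\phi\le\phi(x)+1\}$ for large $n$. Applied to the other points of $q^{-1}(t)$, it shows that they lie in this compact set too. Hence $t\in U$.
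\end{proof}

\section{Leaves and strictly plurisubharmonic functions}

In this section $X$ is an arbitrary complex surface. We fix a \emph{height function} on $X$, that is, a continuous function $\chi:X\to[-\infty,+\infty)$ such that $Z=\{\chi=-\infty\}$ is empty or a complex curve, and $\chi$ is pluriharmonic and nonconstant on $X\setminus Z$. Let $C$ be the union of $Z$ and the critical set of $\chi$. The real numbers outside $\chi(C)$ are the \emph{regular values}.

We first describe the foliation defined by $\chi$. A coordinate bidisc $\{|z|<1,\ |w|<r\}$ is called \emph{adapted} if, on it,
$$\chi=t+\Re w^k\quad(t\in\R,\ k\ge1)\qquad\text{or}\qquad\chi=m\log|w|\quad(m>0).$$
Let $B$ be the set of points which are not the centre of an adapted bidisc.

\begin{lemma}\label{lmm_chart}
The set $B$ is closed and countable.
\end{lemma}
\begin{proof}
Every point of an adapted bidisc is the centre of another one, so $B$ is closed.

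Near $p\notin Z$, write $\chi=\chi(p)+\Re f$ with $f$ holomorphic and $f(p)=0$. Close to $p$, the critical points of $f$ lie on the curve $\{f=0\}$, which is smooth except possibly at $p$. At a smooth point of this curve, $f=w^k$ for a suitable coordinate $w$. Hence $B\setminus Z$ is discrete.

Near a smooth point of $Z$, write $Z=\{w=0\}$. The function $\chi$ is plurisubharmonic, so $dd^c\chi$ is a closed positive current carried by $Z$. By the support theorem \cite[Chapter III, \S2]{DemB}, it is a constant multiple of $[Z]$. Thus $\chi=m(\log|w|+\Re f)$ with $m>0$ and $f$ holomorphic, and we replace $w$ by $we^f$. Hence $B\cap Z$ consists of singular points of $Z$.
\end{proof}

The discs $\{w=\mathrm{const}\}$ of the adapted bidiscs are tangent to $\ker\partial\chi$ on the dense set $X\setminus C$, so they define a nonsingular holomorphic foliation of $X\setminus B$. By a \emph{leaf} we mean a leaf of this foliation. The function $\chi$ is constant on each leaf. In an adapted bidisc, $C$ is either empty or equal to $\{w=0\}$. Therefore $C\setminus B$ is a union of countably many leaves, and $\chi(C)$ is countable.

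\begin{lemma}\label{lmm_bump}
If a compact set $K\subset X\setminus B$ contains no leaf, then there is $u\in\Ci^2(X)$ with $Lu>0$ on $K$.
\end{lemma}
\begin{proof}
Let $\Pl$ be the convex cone of the functions $u\in\Ci^2(X)$ with $Lu\geq0$ at every point of $K$. Let $G$ be the open set of the points of $X$ at which $Lu>0$ for some $u\in\Pl$. Functions supported off $K$ show that $X\setminus K\subseteq G$, so every leaf meets $G$. If we prove that $K\subset G$, a finite sum of elements of $\Pl$ will have the required property. As leaves are connected, it is enough to prove the following claim.

\smallskip
\emph{If $G$ meets the disc $\{w=0\}$ of an adapted bidisc, then it contains this disc.}
\smallskip

After an automorphism in the variable $z$, we may assume that $(0,0)\in G$. Let $p=(z_0,0)$ with $z_0\ne0$; we may assume that $p\in K$. Choose $u\in\Pl$ and $0<\epsilon<\min\{|z_0|,r\}$ such that $Lu>0$ on $Q=\{|z|\le\epsilon,\ |w|\le\epsilon\}$.

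Take a smooth function $\beta$ on the unit disc with $\beta(z)=|z|^{-2}-1$ for $|z|\ge\epsilon$. Then take $\delta\in(0,\epsilon)$ and a smooth \emph{negative} function $\psi$ on $\C$ with
$$\psi(w)=|w|^2-\tfrac12\beta(z_0)\ \text{ for }|w|\le\delta,\qquad \psi(w)<-\sup\beta\ \text{ for }|w|\ge\epsilon .$$
The function $g=\beta(z)+\psi(w)$ is positive at $p$. The set $\{g\ge0\}$ lies in $\{|w|\le\epsilon\}$, and it is compact because $\psi<0$ and $\beta\to0$ as $|z|\to1$. So $v=g_+^3$, extended by zero, belongs to $\Ci^2(X)$, and in the bidisc
\begin{equation}\label{eq_levi}
Lv=3g_+^2\,Lg+6g_+|\partial g|^2\ \ge\ 3g_+^2\,\beta_{z\bar z}\,|dz|^2+3g_+^2\,\psi_{w\bar w}\,|dw|^2 .
\end{equation}
We have $\beta_{z\bar z}=|z|^{-4}$ for $|z|\ge\epsilon$ and $\psi_{w\bar w}=1$ for $|w|\le\delta$. In particular, $Lv>0$ at $p$.

The first term on the right of \eqref{eq_levi} can be negative only on $Q$, where $Lu>0$. The second can be negative only on the compact set $Q'=\{g\ge0,\ |w|\ge\delta\}$, which does not meet $C$. Choose a real number $a$ with $\chi>a$ on $Q'$ and put $\rho=(\chi-a)_+^3$. This is a plurisubharmonic function of class $\Ci^2$ on $X$, and on $Q'$
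$$L\rho=6(\chi-a)\,|\chi_w|^2\,|dw|^2$$
has a positive coefficient. Hence $v+N(u+\rho)\in\Pl$ for $N$ large. The Levi form of this function is positive definite at $p$, so $p\in G$.
\end{proof}

We can now prove the alternative on which the theorem rests.

\begin{propos}\label{prp_alt}
Let $\phi$ be a continuous exhaustion of a domain $D\subseteq X$. At least one of the following holds:
\begin{itemize}
\item[(a)] for all but countably many $c\in\R$, there is $u\in\Ci^2(X)$ with $Lu>0$ on $\{\phi=c\}$;
\item[(b)] uncountably many regular levels of $\chi$ contain a leaf which is relatively compact in $D$.
\end{itemize}
\end{propos}
\begin{proof}
Discard the values $c$ for which $\{\phi=c\}$ meets $B$ or contains one of the leaves lying in $C$. There are only countably many such values. If (a) fails, then by Lemma \ref{lmm_bump} there is a remaining value $c$ such that $\{\phi=c\}$ contains a leaf. The closure $S$ of this leaf is a compact subset of $\{\phi=c\}\subset D\setminus B$, on which $\chi$ has a constant value $t$. The closure of a leaf in $X\setminus B$ is a union of leaves, so the choice of $c$ gives $S\cap C=\emptyset$.

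On $X\setminus C$, the foliation is defined by the closed form $\omega=2\,\partial\chi$. For any Hermitian metric, the real vector field $\xi=\nabla\chi/|\nabla\chi|^2$ satisfies $d\chi(\xi)=1$ and $d\chi(J\xi)=0$, that is, $\omega(\xi)=1$. By Cartan's formula, its flow $\Phi_s$ preserves $\omega$, hence the foliation; moreover $\chi\circ\Phi_s=\chi+s$.

For all small $s$, the map $\Phi_s$ is defined near $S$, and $\Phi_s(S)$ is a compact subset of $(D\setminus C)\cap\{\chi=t+s\}$. Its intersection with any leaf is open and closed in that leaf, so it is a union of leaves. Since $\chi(C)$ is countable, (b) follows.
\end{proof}

\section{Subdomains of a weakly complete surface}

Let $X$ and $D$ be as in Theorem \ref{teo_main}, and let $\alpha$ and $\phi$ be their respective exhaustions. The description of $X$ that we need is the main theorem of \cite{mst}, together with \cite[Corollary 3.8]{mst} and \cite[Theorem 3.1]{mst2}.

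\begin{theorem*}
A complex surface $X$ with a real-analytic plurisubharmonic exhaustion $\alpha$ is
\begin{itemize}
\item[(i)] a modification of a two-dimensional Stein space, or
\item[(ii)] proper over a possibly singular open complex curve, or
\item[(iii)] of Grauert type.
\end{itemize}
In case \emph{(iii)}, there is a pluriharmonic function $\chi$, proper onto an open interval, whose regular levels are connected and have all their leaves dense. It is defined
\begin{itemize}
\item[(iii-a)] on $X\setminus Z$, where the minimum set $Z$ of $\alpha$ is a compact complex curve and $\alpha=\lambda\circ\chi$ for some function $\lambda$, or
\item[(iii-b)] on a connected holomorphic covering $\pi:X^*\to X$ of degree at most two.
\end{itemize}
\end{theorem*}

The first two cases can be handled together.

\begin{propos}\label{prp_hol}
In cases \emph{(i)} and \emph{(ii)}, conclusion \emph{(1)} or \emph{(2)} of Theorem \ref{teo_main} holds.
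\end{propos}
\begin{proof}
In case (ii), Stein factorization gives a proper holomorphic map $q$ with connected fibres from $X$ onto an open Riemann surface. In both cases, $X$ has a nonconstant holomorphic function $f$, and we apply Proposition \ref{prp_alt} to $\chi=\Re f$. If (a) holds, Lemma \ref{lmm_levi} gives conclusion (1).

Suppose that (b) holds. The leaves in a regular level are connected components of fibres of $f$, so they are closed in $X$. Thus $D$ contains uncountably many compact leaves. This excludes case (i), where $X$ has only countably many irreducible compact curves. In case (ii), $f$ factors through $q$, so the components of its fibres are fibres of $q$, and $D$ contains one of them. The map $q$ is open, and by the maximum principle $\phi$ is constant on every fibre contained in $D$. By Lemma \ref{lmm_fibre}, $D=q^{-1}(q(D))$, which gives conclusion (2).
\end{proof}

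Before turning to the last case, we put (iii-a) and (iii-b) in a common form.

\begin{rem}\label{rem_Z}
In case (iii-a), $\lambda$ is convex because $\alpha$ is plurisubharmonic. It does not attain its infimum $\min\alpha$, so it is strictly monotone; changing the sign of $\chi$ if necessary, we take it increasing. As $x\to Z$, $\chi(x)$ then tends to $\inf\chi$. This infimum is $-\infty$, since otherwise $\chi$ would extend pluriharmonically across $Z$ and have a minimum there. We set $\chi=-\infty$ on $Z$, $X^*=X$ and $\pi=\mathrm{id}$.

In both subcases, $\chi$ is now a height function on $X^*$, and it is a proper open map onto an interval $T\subseteq[-\infty,+\infty)$. If $-\infty\in T$, then $X^*=X$ and $\{\chi<t\}=\{\alpha<\lambda(t)\}$ for real $t\in T$.
\end{rem}

\begin{propos}\label{prp_grauert}
In case \emph{(iii)}, conclusion \emph{(1)} or \emph{(3)} of Theorem \ref{teo_main} holds.
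\end{propos}
\begin{proof}
Let $D^*$ be a component of $\pi^{-1}(D)$. It is a finite covering of $D$, exhausted by $\phi\circ\pi$. For a function $u$ on $D^*$, let $\pi_*u$ be the function on $D$ obtained by summing $u$ over the fibres. We apply Proposition \ref{prp_alt} to $\chi$ and $D^*\subseteq X^*$. If (a) holds, the functions $\pi_*u$ satisfy the hypothesis of Lemma \ref{lmm_levi} on $D$, and we get conclusion (1).

Suppose that (b) holds. By the density of the leaves, $D^*$ contains a whole regular level of $\chi$. A continuous plurisubharmonic function on $D^*$ is constant on any such level, because it is constant on the dense leaf through a maximum point. This has two consequences. First, every holomorphic function on $D^*$ is constant on a real hypersurface, hence constant, so $\Ol(D)=\C$. Second, Lemma \ref{lmm_fibre} applies with $q=\chi$ and $T_0$ the set of regular values in $T$. It gives $D^*=\chi^{-1}(I)$, with $I$ an interval open in $T$.

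If $I=(a,b)$, put $\gamma(t)=t^2+(t-a)^{-1}+(b-t)^{-1}$, omitting the terms that correspond to infinite endpoints. Then $\pi_*(\gamma\circ\chi)$ is a real-analytic plurisubharmonic exhaustion of $D$. If instead $-\infty\in I$, then by Remark \ref{rem_Z} either $D=X$ or $D=\{\alpha<b\}$ for some $b\in\R$, and $\alpha$ or $(b-\alpha)^{-1}$, respectively, is such an exhaustion.

The Structure Theorem therefore applies to $D$. Since $\Ol(D)=\C$, cases (i) and (ii) are impossible, and $D$ is of Grauert type.
\end{proof}

Propositions \ref{prp_hol} and \ref{prp_grauert} prove Theorem \ref{teo_main}.

\medskip

As in \cite{MS}, it follows that the regularity of the exhaustion can be improved.

\begin{corol}
Under the hypotheses of Theorem \ref{teo_main}, the domain $D$ has a real-analytic plurisubharmonic exhaustion function.
\end{corol}
\begin{proof}
In case (3), we have just constructed one. In cases (1) and (2), $D$ is proper over a finite-dimensional Stein space, so it has a proper holomorphic map $F$ to some $\C^N$, and we take $|F|^2$.
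\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} F. Bianchi and S. Mongodi, \emph{On minimal kernels and Levi currents on weakly complete complex manifolds}, arXiv:2102.05328.

\bibitem{Dem} J.-P. Demailly, \emph{Cohomology of $q$-convex spaces in top degrees}, Math. Z. \textbf{204} (1990), 283--295.

\bibitem{DemB} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{FN} J. E. Forn{\ae}ss and R. Narasimhan, \emph{The Levi problem on complex spaces with singularities}, Math. Ann. \textbf{248} (1980), 47--72.

\bibitem{M} S. Mongodi, \emph{Weakly complete domains in Grauert type surfaces}, arXiv:1805.00584.

\bibitem{MS} S. Mongodi and Z. Slodkowski, \emph{Domains with a continuous exhaustion in weakly complete surfaces}, arXiv:1904.03497.

\bibitem{mst} S. Mongodi, Z. Slodkowski and G. Tomassini, \emph{Weakly complete complex surfaces}, Indiana Univ. Math. J. \textbf{67} (2018), 899--935; arXiv:1504.07215.

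\bibitem{mst2} S. Mongodi, Z. Slodkowski and G. Tomassini, \emph{Some properties of Grauert type surfaces}, Internat. J. Math. \textbf{28} (2017); arXiv:1611.05637.

\bibitem{Nar1} R. Narasimhan, \emph{The Levi problem for complex spaces}, Math. Ann. \textbf{142} (1961), 355--365.

\bibitem{Nar2} R. Narasimhan, \emph{The Levi problem for complex spaces II}, Math. Ann. \textbf{146} (1962), 195--216.

\bibitem{Ohs} T. Ohsawa, \emph{Weakly 1-complete manifold and Levi problem}, Publ. Res. Inst. Math. Sci. \textbf{17} (1981), 153--164.

\bibitem{Shc} N. Shcherbina, \emph{On compacts possessing strictly plurisubharmonic functions}, arXiv:2004.14469.

\bibitem{Sib} N. Sibony, \emph{Levi problem in complex manifolds}, arXiv:1610.07768.

\bibitem{Sl} Z. Slodkowski, \emph{Compact pseudoconcave sets}, arXiv:2211.05887.

\bibitem{ST} Z. Slodkowski and G. Tomassini, \emph{Minimal kernels of weakly complete spaces}, J. Funct. Anal. \textbf{210} (2004), 125--147.

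\bibitem{TV} G. Tomassini and V. V\^aj\^aitu, \emph{Weakly 1-complete surfaces with singularities and applications}, Michigan Math. J. \textbf{56} (2008).

\end{thebibliography}

\end{document}
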